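\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\zb{\bar z}
\def\Li{{\rm Li}_2}
\def\G{\widetilde G}
\newcommand{\topic}[1]{\vspace{0.35cm}\noindent\underline{\it #1}\par\nopagebreak\noindent}

\begin{document}
\title{The NLSP Lifetime and the SUSY Breaking Scale\\ at the Linear Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear collider (LC) can find the supersymmetry (SUSY) breaking scale
$\sqrt F$ from the mass $m$ and the lifetime of the next-to-lightest sparticle
(NLSP), through a relation which has been known at tree level and model by
model. I derive a current algebra sum rule which replaces this relation and
holds to all orders in the visible sector couplings. It implies that no
NLSP, whatever its spin, composition or interactions, decays into a goldstino
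faster than $m^5/16\pi F^2$. Then I use it to obtain in closed form the one loop
gauge corrections to the lifetimes of sfermions and gauginos, and confirm the
sfermion result with Feynman diagrams. The corrections lower the width by
$1$--$3\%$ for right handed sleptons and binos, by $11$--$23\%$ for squarks and
by about $30\%$ or more for gluinos, in the mass ranges considered. I end with
the consequences for the determination of $\sqrt F$.
\end{abstract}

\section*{Introduction}

In this paper I want to show how the lifetime of a sparticle can give
information on the scale of SUSY breaking without reference to a model of the
breaking or of its mediation.

The prospects for measuring this scale at an LC were reviewed by
Godbole~\cite{godbole}. Most of the methods described there extrapolate the
sparticle masses to high energies. One is direct. If the gravitino is light,
the NLSP decays into its goldstino component $\G$ with a width
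\be
\Gamma = K\,\Gamma_0,\qquad \Gamma_0=\frac{m^5}{16\pi F^2},
\label{K}
\ee
where $F=\sqrt3\,m_{3/2}M_P$. Ambrosanio and Blair~\cite{AB} showed that an LC
can measure the lifetime to $10\%$ or better over a very wide range. To turn
this into a value of $F$ one needs $K$. In the analysis reported
in~\cite{godbole,AB}, $K$ is computed at tree level, and is seen to be constant
to about $10\%$ in a scan of minimal gauge mediated models with a bino-like
NLSP.

\topic{What is known about $K$}
The goldstino couples to the supercurrent, and its couplings obey
Goldberger--Treiman relations~\cite{fayet}. The derivative and
nonderivative forms of this coupling agree to all orders~\cite{LW}. The tree
level widths are known for a general neutralino~\cite{AKKMM}, and the radiative
decay of a slepton has been calculated with cuts on the
photon~\cite{BHRY,BCHRS}. The relation between the slepton lifetime and the
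gravitino mass is used in~\cite{BHRY} up to unspecified $O(\alpha)$
terms. For the gluino, the leading logarithms of a large squark mass have been
summed~\cite{GGS}. Forward dispersion relations have been applied to the
scattering of goldstinos off light particles, to obtain positivity
constraints~\cite{bellazzini}. I know of no general bound on $K$, and of no
calculation of the full one loop gauge correction to it.

\topic{What we need to know, and what is shown here}
Two questions have to be answered before Eq.~\ref{K} can be used in a model
independent way: what values can $K$ take in a general theory, and how large
are the loop corrections to it? The answers are as follows.
\begin{description}
\item[1)] Let $s$ be the squared mass of the system recoiling against $\G$.
For every NLSP there is a probability distribution $\rho(s)$ such that
\be
\frac{d\Gamma}{ds}=\Gamma_0\Big(1-\frac{s}{m^2}\Big)^4\rho(s)\quad(s<m^2),
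\qquad \rho\ge0,\qquad \int_0^\infty\! ds\,\rho(s)=1 .
\label{main}
\ee
In particular, to all orders in the gauge, Yukawa and soft couplings,
\be
K\le 1 .
\label{bound}
\ee
\item[2)] At one loop in the gauge couplings,
\begin{align}
K_{\rm sfermion}&=1-\sum_a\frac{\alpha_aC_a}{2\pi}\,k_S(M_a^2/m^2),\label{KS}\\
K_{\rm gaugino}&=1-\frac{\alpha}{2\pi}\Big[\frac{5\pi^2-32}{3}\,C_A
+\sum_iT_i\,k_T(m_i^2/m^2)\Big].\label{KG}
\end{align}
Here $M_a$ are the gaugino masses and $C_a$ the Casimirs of the sfermion, and
$i$ runs over chiral multiplets with a massless fermion, index $T_i$ and scalar
mass $m_i$. The functions $k_S$ and $k_T$ are given in Eqs.~\ref{kS}
and~\ref{kT}. All masses are pole masses.
\end{description}
The method is that of the Adler--Weisberger sum rule~\cite{AW}, in the form
which uses charges at infinite momentum or on a null plane~\cite{null}. The
simple form taken by a supercharge on the null plane is familiar from
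light-cone superspace~\cite{LC}. What I add is the application of these ideas
to broken SUSY and goldstino emission.

\section*{What does the NLSP lifetime measure}

The visible sector is taken to be any renormalisable $N=1$ gauge theory with
soft breaking terms. It may contain any number of fields beyond those of the
MSSM. There is one goldstino, $m_{3/2}\ll m$, and I work to lowest order in
$1/F$. The NLSP, called $A$, is stable for $1/F\to0$. The
interaction is~\cite{fayet,LW}
\be
{\cal L}=\frac{1}{\sqrt2F}\,\partial_\mu\G\,S^\mu+{\rm h.c.},
\label{Lder}
\ee
where $S^\mu$ is the supercurrent of the visible sector, normalised so that the
SUSY algebra is $\{Q_\alpha,\bar Q_{\dot\alpha}\}=2\sigma\cdot P$.

\subsection*{The charge to which a goldstino couples}

Let $n$ be a null vector and $\xi$ its spinor,
$\xi\sigma^\mu\bar\xi=2n^\mu$. Define
\be
J=n_\mu\,\xi S^\mu,\qquad Q=\int d^4y\;\delta(n\cdot y)\,J(y).
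\ee
A goldstino of momentum $q=\lambda n$ has the spinor $\sqrt\lambda\,\xi$. Hence
the amplitudes for $A\to X\G$, for the two helicities of $\G$, are up to phases
\be
{\cal M}=\frac{\lambda^{3/2}}{\sqrt2F}\langle X|J|A\rangle,\qquad
\frac{\lambda^{3/2}}{\sqrt2F}\langle X|J^\dagger|A\rangle .
\label{amp}
\ee
So an on-shell goldstino couples exactly to the density of a null plane charge.

This charge does not depend on the interactions. The superpotential and $D$
terms of $S^\mu$ begin with $\sigma^\mu$, and drop out of $J$ because
$\xi\,n\!\cdot\!\sigma=0$. What remains is a sum of terms of the form
\be
(\xi\psi)\,n\!\cdot\!D\phi^*\qquad{\rm and}\qquad
n^\nu F_{\nu\rho}\;\xi\sigma^\rho\bar\lambda .
\ee
Choose the gauge in which the component of the gauge field along $n$ vanishes.
Then $n\cdot D=n\cdot\partial$, $n^\nu F_{\nu\rho}$ is linear in the field,
and only transverse $\rho$ contributes. Thus $J$ is bilinear in the scalars,
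the transverse gauge fields and the dynamical components of the fermions. These
are the independent fields on the plane $n\cdot y=0$, and their commutators
there are those of free fields. The soft terms contain no derivatives, and
change neither $J$ nor the commutators. Scalar expectation values are removed
from $J$ by $n\cdot\partial$.

Therefore $Q$ and $Q^\dagger$ turn one Fock quantum of momentum $k$ into its
partner, with the factor $2\sqrt{n\cdot k}$, as in the free theory, and
\be
\{Q,Q^\dagger\}=4\,n\cdot P .
\label{alg}
\ee
SUSY breaking shows up only in the fact that $Q$ does not commute with $P^2$.

\subsection*{The sum rule}

For a state $A$ of momentum $p$ and any polarisation, put
\be
w(\lambda)=\sum_X(2\pi)^4\delta^4(p-\lambda n-p_X)
\Big[|\langle X|J|A\rangle|^2+|\langle X|J^\dagger|A\rangle|^2\Big]\ \ge 0 .
\ee
Take the expectation value of Eq.~\ref{alg} in $A$, write
$\delta(n\cdot y)=\int d\lambda\,e^{i\lambda n\cdot y}/2\pi$ and insert a
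complete set of states. The norm of $A$ is $2n\cdot p$ times the volume
$\int d^4y\,\delta(n\cdot y)$ of the plane. This volume cancels and leaves
\be
\int_{-\infty}^{\infty}\frac{d\lambda}{2\pi}\,w(\lambda)=8(n\cdot p)^2 .
\ee
The squared mass of $X$ is $s=m^2-2\lambda\,n\cdot p$, so
$\rho(s)=w/[32\pi(n\cdot p)^3]$ has unit integral. It is the mass distribution
of the two states $\hat Q|A\rangle$ and $\hat Q^\dagger|A\rangle$ taken
together, where $\hat Q=Q/2\sqrt{n\cdot P}$. Eq.~\ref{amp} now gives
\be
\sum_{X,\ {\rm helicities}}(2\pi)^4\delta^4(p-q-p_X)\,|{\cal M}|^2
=\frac{2\pi}{F^2}\,|m^2-s|^3\rho(s).
\label{Msq}
\ee
Multiply by $1/2m$ and by the goldstino phase space
$(m^2-s)\,ds/16\pi^2m^2$. The result is Eq.~\ref{main}, with $\rho$ averaged
over the direction of $n$ if $A$ has spin. Since $\rho$ is normalised, we can
write
\be
K=1-\int_0^\infty ds\,\Big[1-\Big(1-\frac s{m^2}\Big)_+^4\Big]\rho(s),
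\label{master}
\ee
where $(x)_+=\max(x,0)$. The integrand is nonnegative, which proves
Eq.~\ref{bound}. The bound is reached in the free theory when the partner of
$A$ is massless, so its constant cannot be improved.

For $s>m^2$, Eq.~\ref{Msq} describes the absorption of a goldstino by $A$. If
$\sigma$ is the cross-section summed over the two helicities of $\G$, the
normalisation of $\rho$ reads
\be
\frac1{F^2}=16\pi m^3\!\int_0^{m^2}\!\frac{ds}{(m^2-s)^4}\frac{d\Gamma}{ds}
+\frac1\pi\int_{m^2}^\infty\!ds\,\frac{\sigma(\G A\to X)}{(s-m^2)^2}.
\ee
This is the analogue for SUSY of the Adler--Weisberger relation. As a first
test, the tree level widths of an MSSM neutralino into $\gamma,Z,h,H$ and the
pseudoscalar~\cite{AKKMM} all have the form of Eq.~\ref{main}, and their
weights add up to the norm of the neutralino eigenvector.

\topic{What has been assumed}
The derivation has the status of canonical current algebra. It needs a
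regulator which commutes with $Q$ and leaves the soft terms as the only source
of SUSY breaking. A cutoff on $n\cdot k$ and $k_\perp$ of each quantum, the
same for all members of a multiplet, commutes with $Q$. That the continuum
theory is recovered in this way, with zero modes only fixing expectation
values, is the usual premise of null plane methods~\cite{null,LB}. I adopt it,
and test the outcome below by a calculation which does not use it.

When the cutoff is removed, the integral of the positive quantity $\rho$ can
only decrease (Fatou's lemma), so the inequality~(\ref{bound}) survives in any
case. The equality in Eq.~\ref{main} also requires that no weight escapes to
$s=\infty$. Now
\[
\langle X|\hat Q|A\rangle=\langle X|[P^2,\hat Q]|A\rangle/(s-m^2),
\]
and the commutator is proportional to the soft terms. By power counting, the
weight above $s$ is then $O(m_{\rm soft}^2/s)$ at each order, up to logarithms.

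\section*{Precision determination of the lifetime}

Suppose that the partner of $A$ is massless, so that $\rho=\delta(s)$ at tree
level. The bracket in Eq.~\ref{master} vanishes at $s=0$. Hence the one loop
correction to $K$, virtual terms included, is an infrared finite integral over
the \emph{tree level} two particle continuum. In this section I set $m=1$. I
neglect Yukawa couplings and electroweak symmetry breaking, as is appropriate
for an NLSP well above the weak scale.

\subsection*{The two particle weights}

To first order in the gauge coupling, a one particle state $B$ contains pairs
of quanta with momentum fractions $\zb=1-z$ and $z$, and relative transverse
momentum $k_\perp$. With $\kappa=k_\perp^2$, the wave function and the
probability are~\cite{LB}
\be
\psi_B=\frac{N}{\kappa+m_1^2z+m_2^2\zb-m_B^2z\zb},\qquad
dP=\frac{\alpha c}{2\pi}\,|\psi_B|^2\,dz\,d\kappa .
\ee
The vertices $N$ and the group factors $c$ are listed in Table~\ref{T1}. The
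squares of the terms with $k_\perp$ are the polarised splitting functions.

\begin{table}[htb]
\centering
\caption{Moduli of the null plane vertices. The first daughter has the fraction
$\zb$ and the second $z$. The gauge boson is $g$, $\lambda$ is a gaugino of mass
$M$, and superscripts give helicities. Identical daughters need a factor $1/2$
in $dP$.}
\label{T1}
\vspace{0.2cm}
\begin{tabular}{lll}
\hline
splitting & $N$ & $c$\\ \hline
$\phi\to\phi g^\pm$ & $k_\perp\sqrt{\zb/z}$ & $C$\\
$\phi\to\psi^+\lambda^+,\ \psi^+\lambda^-$ & $k_\perp,\ \ \zb M$ & $C$\\
$\psi^+\to\psi^+g^+,\ \psi^+g^-$ & $k_\perp/\sqrt z,\ \ \zb k_\perp/\sqrt z$ & $C$\\
$\psi^+\to\phi\lambda^-,\ \phi\lambda^+$ & $\sqrt{\zb}\,k_\perp,\ \ \sqrt{\zb}\,M$ & $C$\\ \hline
$\lambda^+\to\bar\psi^-\phi,\ \psi^+\phi^*$ & $\sqrt z\,k_\perp,\ \ \sqrt z\,\zb M$ & $T$\\
$g^+\to\bar\psi^-\psi^+,\ \phi^*\phi$ & $zk_\perp,\ \ \sqrt{z\zb}\,k_\perp$ & $T$\\ \hline
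$\lambda^+\to\lambda^+g^+,\ \lambda^+g^-,\ \lambda^-g^+$ &
$k_\perp/\sqrt z,\ \ \zb k_\perp/\sqrt z,\ \ z^{3/2}M$ & $C_A$\\
$g^+\to g^+g^+,\ g^+g^-$ & $k_\perp/\sqrt{z\zb},\ \ \zb^{3/2}k_\perp/\sqrt z$ & $C_A$\\
$g^+\to\lambda^+\lambda^-,\ \lambda^+\lambda^+$ & $\zb k_\perp,\ \ M$ & $C_A$\\ \hline
\end{tabular}
\end{table}

I choose conventions in which $\hat Q^\dagger$ raises helicity,
\[
\phi\to\psi^+,\qquad \bar\psi^-\to\phi^*,\qquad
\lambda^+\to g^+,\qquad g^-\to\lambda^-,
\]
and $\hat Q$ reverses these arrows. A quantum with fraction $z$ is converted
with the factor $\sqrt z$. A physical two particle state $X$ is orthogonal to
each $B$, so it contains the bare quantum $B$ with the coefficient $-\psi_B^*$.
The charges conserve the number of quanta. Therefore, to first order,
\be
\langle X|\hat Q^\dagger|A\rangle=(\hat Q^\dagger\psi_A)_X
-\sum_B\langle B|\hat Q^\dagger|A\rangle\,(\psi_B)_X ,
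\label{overlap}
\ee
and likewise for $\hat Q$. The relative signs of the terms with $k_\perp$ are
fixed uniquely, because Eq.~\ref{overlap} must vanish when the soft masses do.
Each term with $M$ turns out to be alone in its channel, so its phase is not
needed.

I write the squares of Eq.~\ref{overlap} as $(\alpha c/2\pi)\,W\,dz\,d\kappa$.
It helps to define
\be
d(x,y)=\kappa\Big[\frac1{\kappa+x}-\frac1{\kappa+y}\Big]^2,\qquad
\int_0^\infty\! d\kappa\;d(x,y)=\frac{x+y}{x-y}\ln\frac xy-2 .
\label{dint}
\ee
Below, $r\ge1$ is the squared mass of the other sparticle in the loop, and
\[
E_1=z+r\zb,\quad E_2=\zb(r-z),\quad a=\frac z{\zb},\quad b=\frac{r-z}z,\quad
\ell=\ln\frac r{r-1}.
\]
A pair of massless particles has $s=\kappa/z\zb$, and for it I write
$W\,d\kappa=f\,ds$. A pair of sparticles has $s>1$, so its whole weight enters
Eq.~\ref{master}.

\subsection*{Sleptons and squarks}

For $A=\phi$ and $r=M^2$, Table~\ref{T1} and Eq.~\ref{overlap} give
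\begin{align}
W_{\psi g}&=\frac\kappa z\Big[\frac{\zb}{\kappa+z^2}+\frac z{\kappa+E_2}
-\frac1\kappa\Big]^2+\frac{\zb^2}z\,d(z^2,0)+\frac{rz\zb^2}{(\kappa+E_2)^2},\\
W_{\phi\lambda}&=\zb\,d(z^2,E_1)+\frac{r\zb}{(\kappa+E_1)^2}
+\zb\,d(z^2,E_2)+\frac{r\zb^3}{(\kappa+E_2)^2}.
\end{align}
In the $\psi g$ channel $f=f_0+f_1$, where $f_0$ is the limit for $r\to\infty$:
\begin{align}
f_0&=\frac zs\Big[1+\frac2{s+a}+\frac2{(s+a)^2}\Big],\\
f_1&=-\frac{2z}{(s+a)(s+b)}-\frac{z(s+2b)}{(s+b)^2}+\frac{r\zb}{(s+b)^2}.
\end{align}
The two pieces are separately logarithmic at large $s$, so I cut them off at
$s=\Lambda$. There are three integrals to do.

\vspace{0.2cm}\noindent 1) The $z$ integral of $f_0$ is
\be
\int_0^1dz\,f_0=\frac1s\Big[\frac12
-\frac{4-3s-s^3+2(1+s+s^2)\ln s}{(1-s)^4}\Big].
\ee
Integrate over $s>\epsilon$ and let $L=-\ln\epsilon$. With weight $1$ the
result is $L^2-\frac72L+\frac12\ln\Lambda+3+\frac{2\pi^2}3$. With weight
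$(1-s)_+^4$ it is $L^2-\frac72L+\frac{115}{24}$. The difference is
\be
\frac12\ln\Lambda+\frac{2\pi^2}3-\frac{43}{24}.
\ee

\noindent 2) Let $V$ be the sum of this $\frac12\ln\Lambda$, the total weight
of $f_1$, and the total weight of $W_{\phi\lambda}$. The cutoff cancels. The
first term of $f_1$ integrates to $-2z^2\zb\ln(E_2/z^2)/(E_2-z^2)$, which
cancels against part of the integral of $\zb\,d(z^2,E_2)$. What is left is
\begin{align}
V&=\frac12+\int_0^1dz\Big[\ln(r-z)+\frac{r\zb}{r-z}+\zb\ln E_1
+\frac{r\zb}{E_1}+\frac{2z^2}{r+z}\ln\frac{E_1}{z^2}\Big]\nonumber\\
&=-1-r+(1-2r)\ln r-(r-1)^2\ell-h+2r^2C_0 ,
\label{V}
\end{align}
where
\begin{align}
h&=\int_0^1dz\,z\ln E_1=\frac{r^2\ln r}{2(r-1)^2}-\frac r{2(r-1)}-\frac14,\\
C_0&=\int_0^1dz\,\frac{\ln(E_1/z^2)}{r+z}=\int_0^1dz\,\frac{\ln(r/z)}{r-z}
=\ell\ln r+\Li(1/r).
\end{align}
The two integrals for $C_0$ are two ways of evaluating
$\int dx\,dy/(x^2+xy+ry)$ over the triangle $x,y\ge0$, $x+y\le1$.

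\vspace{0.2cm}\noindent 3) Let $R$ be the integral of $(1-s)_+^4f_1$. Change
variables from $z$ to $t=(1-s)z$ and integrate over $s$ first. Then
\begin{align}
R&=\int_0^1dt\,t^2\Big[\frac{2\ln t}{r-t}
+\frac{(1-t)^2(3r-t)}{2(r-t)^2}\Big]\nonumber\\
&=\frac72r^3-\frac{13}4r^2+\frac{13}6r+\frac{11}{24}-2r^2\Li(1/r)
-\frac12r^2(r-1)(7r-3)\ell .
\label{R}
\end{align}

Inserting these in Eq.~\ref{master} gives Eq.~\ref{KS}, with
\be
k_S(r)=\frac{2\pi^2}3-\frac{43}{24}+V(r)-R(r).
\label{kS}
\ee
The limits are $k_S(1)=(4\pi^2-20)/3$ and
$k_S\to\frac32\ln r+\frac{2\pi^2}3-\frac1{24}$ at large $r$. Note that a heavy
gaugino does not decouple.

\topic{The same result from Feynman diagrams}
Since the sum rule has supplied all the virtual corrections, it is worth
computing them independently. I do this for a squark, in Feynman gauge and
dimensional reduction, at the scale $\mu=1$. The nonderivative goldstino
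Lagrangian is~\cite{LW}
\be
F{\cal L}=m_0^2\,\G\psi\phi^*+\frac{iM}{\sqrt2}\,\G\sigma^{\mu\nu}\lambda^aF^a_{\mu\nu}
-\frac{gM}{\sqrt2}\,\G\lambda^a\phi^*T^a\phi+{\rm h.c.},
\ee
with $m_0$ the running squark mass. The gluon--gluino bubble is
\[
B_0=1-\ln r\quad{\rm at}\ p^2=0,\qquad
B_1=1-\int_0^1dz\ln(r-z)\quad{\rm at}\ p^2=1,
\]
and its derivative at $p^2=1$ is $B_1'=r\ell-1$. The contributions to $K-1$, in
units of $\alpha C/2\pi$, are the following.
\begin{description}
\item[a)] Gluon loops and gluon emission for the first vertex are those of a
scalar leptoquark decay. They give $\frac{27}4-\frac{2\pi^2}3$ for an
$\overline{\rm MS}$ coupling (Eq.~12 of~\cite{PSSZ}). Conversion of the
coupling to $\overline{\rm DR}$~\cite{MV} adds $-\frac12$.
\item[b)] The pole mass is $m_0^2[1+(\alpha C/2\pi)\Sigma]$, with
$\Sigma=3+(r-1)B_1+rB_0$~\cite{PBMZ}. This gives $-2\Sigma$.
\item[c)] Gluino loops on the external quark and squark give
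$h-B_1+(r-1)B_1'$.
\item[d)] The triangle in which the gluon from the second vertex ends on the
squark, together with the loop containing the third vertex, gives
\[
rB_0-2r\!\int\!\frac{dx\,dy\,(x+y)}{x^2+xy+ry}=rB_0-2r(rC_0-1-\ln r).
\]
\item[e)] In the triangle where that gluon ends on the quark, each term of the
numerator cancels a propagator. It gives $r(B_0+2B_1)$.
\item[f)] Real emission with gluino exchange, including its interference with
(a), gives
\[
R+\int_{s+t<1}ds\,dt\;t\Big[s-\frac2{s+t}\Big]=R-\frac{11}{24}.
\]
\end{description}
The scale dependence of (d) and (e) cancels the running of $m_0^2$, as it must.
Using $B_1+(r-1)B_1'=3-r-\ln r+(r-1)^2\ell$, the terms (b) to (e) add up to
$-4-V$. The total is
\be
\frac{27}4-\frac{2\pi^2}3-\frac12-4-V+R-\frac{11}{24}=-k_S(r).
\ee
The two calculations agree for every $r$. In addition, $(1-s)^3f$ should be the
radiative decay distribution $F_{\rm diff}$ of~\cite{BCHRS} for a massless
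gravitino. At the point $r=2$, $s=1/6$, $z=2/5$ both equal $8.52$.

\subsection*{Gauginos}

\topic{Matter multiplets}
Take $A=\lambda^+$; the other helicity follows by $CPT$. One chiral multiplet
with scalar mass $\sqrt r$ contributes
\be
W_{\psi\bar\psi}=z^2d(E_2,0)+\frac{z^2\zb^2}{(\kappa+E_2)^2},\qquad
W_{\phi\phi^*}=z\zb\,d(E_2,r)+\frac{z\zb^3}{(\kappa+E_2)^2}.
\ee
In the $\psi\bar\psi$ channel
\[
f=\frac{z^2}s-\frac{z^2}{s+b}-\frac{z(r-1)}{(s+b)^2}.
\]
Proceeding as before, the two channels contribute to $k_T$ the amounts
\begin{align}
\psi\bar\psi:&\quad\frac{25}{36}+\int_0^1dz\Big[z^2\ln b-\frac{(r-1)z^2}{r-z}
+\frac{z^3\zb}{r-z}+\frac{(r-1)z^3\zb}{(r-z)^2}\Big],\\
\phi\phi^*:&\quad\int_0^1dz\Big[\Big(\frac{2r\zb}{r+\zb}-z\zb\Big)\ln\frac r{E_2}
-2z\zb+\frac{z\zb^2}{r-z}\Big].
\end{align}
The only integral which is not elementary is
$\int_0^1dz\,\ln(r/E_2)/(r+\zb)=\Li(1/r)$. The sum is
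\begin{align}
k_T(r)={}&\frac13\ln r-3r^3+\frac92r^2+\frac72r-1\nonumber\\
&+(r-1)\Big(3r^3-3r^2-\frac52r+\frac12\Big)\ell-2r^2\Li(1/r).
\label{kT}
\end{align}
Here $k_T(1)=4-\pi^2/3$, and $k_T\to\frac13\ln r+\frac12$ at large $r$.

The logarithm can be checked. For a gluino $\sum T_i=6$, so heavy squarks
contribute $-(\alpha_s/\pi)\ln r$ to $K$. In~\cite{GGS} the gluino--gluon--goldstino
coupling scales as $\eta^{-7/5}$ below the squark mass, where
$\eta=\alpha_s(m_{\widetilde q})/\alpha_s(m)=1-(5\alpha_s/4\pi)\ln r$. It starts
from the running gluino mass at $m_{\widetilde q}$, which is $\eta^{9/5}m$. This
gives $K=\eta^{4/5}$, in agreement with Eq.~\ref{kT}.

\topic{The gauge multiplet}
For a non-abelian gaugino there are also the channels
\begin{align}
W_{gg}&=\frac\kappa{2z\zb}\Big[\frac{\zb}{\kappa+z^2}+\frac z{\kappa+\zb^2}
-\frac1\kappa\Big]^2+\frac{\zb^3}z\,d(z^2,0)+\frac{\zb z^3}{(\kappa+z^2)^2},\\
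W_{\lambda\lambda}&=\zb^2d(z^2,1)+\frac12d(z^2,\zb^2)+\frac1{2(\kappa+1)^2}
+\frac{z^4}{(\kappa+z^2)^2}.
\end{align}
For the first of these
\be
s(1-s)^4\!\int_0^1\!dz\,f=-\frac{23-6s-15s^2-2s^3}6-(2+4s+s^2)\ln s
+\frac{2s(1-s)}{1+s}\ln s .
\ee
Over $s>\epsilon$, the integral of $f$ is
$L^2-\frac{23}6L+\frac72+\frac{13\pi^2}{24}$, and that of $(1-s)_+^4f$ is
$L^2-\frac{23}6L+\frac{155}{18}-\frac{\pi^2}3$. The difference is
$\frac{7\pi^2}8-\frac{46}9$. By Eq.~\ref{dint}, the four terms of
$W_{\lambda\lambda}$ integrate to
\[
\frac{2\pi^2}3-\frac{53}9,\qquad \frac{\pi^2}8-\frac12,\qquad
\frac12,\qquad\frac13 .
\]
The total is $(5\pi^2-32)/3\simeq5.78$, which completes the derivation of
Eq.~\ref{KG}.

Crossing symmetry tests these weights. Put $\kappa=sz\zb-1$ in
$z\zb(1-s)^3W_{\lambda\lambda}$ and symmetrise under $z\leftrightarrow\zb$. By
Eq.~\ref{Msq} this is proportional to a squared amplitude with three identical
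gauginos. It is indeed symmetric in the three invariants $s$, $1+(1-s)z$ and
$1+(1-s)\zb$, although the null plane calculation treats them quite
differently.

\section*{Determination of the SUSY breaking scale}

Once an LC has measured the mass and the lifetime $\tau$ of the NLSP,
Eqs.~\ref{K} and~\ref{bound} give
\be
\sqrt F=100\ {\rm TeV}\times K^{1/4}
\Big(\frac m{100\ {\rm GeV}}\Big)^{5/4}
\Big(\frac{c\tau}{99\ \mu{\rm m}}\Big)^{1/4},\qquad K\le1 .
\label{Fscale}
\ee
If there are other decay modes, $\tau$ is to be divided by the branching ratio
into $\G$. The result can be used in two ways.

With $K=1$, Eq.~\ref{Fscale} is an upper limit on $\sqrt F$, and hence on the
gravitino mass. It needs no knowledge of the spin or composition of the NLSP,
of the rest of the spectrum, or of the mediation mechanism. There can be no
such lower limit from $m$ and $\tau$ alone, since $K$ is small if the partner
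of the NLSP is nearly as heavy as the NLSP itself.

If the NLSP has been identified, Eqs.~\ref{KS} and~\ref{KG} turn the limit into
a measurement at one loop accuracy. Table~\ref{T2} shows some values of $K$.
They depend only logarithmically on the other sparticle masses, so a rough
knowledge of these is enough.

\begin{table}[htb]
\centering
\caption{One loop values of $K$ for $\alpha_Y=0.0105$ and $\alpha_s=0.08$.
Here $r$ is the squared mass of the gaugino (first two rows) or of the
sfermions (last two rows), in units of $m^2$. The squark and gluino rows contain
the SUSY QCD terms, and the bino row the quark and lepton multiplets.}
\label{T2}
\vspace{0.2cm}
\begin{tabular}{lccc}
\hline
NLSP & $r=1$ & $r=4$ & $r=100$\\ \hline
$\widetilde e_R,\ \widetilde\mu_R$ & 0.989 & 0.986 & 0.978\\
squark & 0.89 & 0.85 & 0.77\\
bino & 0.988 & 0.984 & 0.966\\
gluino & 0.72 & 0.70 & 0.62\\ \hline
\end{tabular}
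\end{table}

For $r=4$ the tree level formula overestimates $\sqrt F$ by $0.4\%$ for a
slepton or a bino, by $4\%$ for a squark and by $9\%$ for a gluino. A $10\%$
error on $\tau$ corresponds to $2.5\%$ on $\sqrt F$. Thus the gauge corrections
are safely below this error for a slepton or a bino with the spectra shown,
and exceed it for a coloured NLSP.

The bino lifetime is also related to the superoblique
corrections~\cite{superoblique} discussed in~\cite{godbole}. Heavy squarks have
$\sum T_i=11/2$ for hypercharge, and their logarithm in Eq.~\ref{KG} is
\be
\delta K=-\frac{11g_Y^2}{24\pi^2}\ln\frac{m_{\widetilde q}}m
=-2\,\frac{\delta g_Y}{g_Y},
\ee
where $\delta g_Y$ is the shift which they induce in the bino coupling relative
to the gauge coupling. A measurement of that coupling at the LC therefore
supplies the leading effect on $K$ of squarks beyond its kinematic reach.

The one loop formulae have some limits. They omit Yukawa couplings, which
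matter for a stop, or for a stau at large $\tan\beta$. They also omit the Higgs
multiplets, which carry one of the eleven units of $\sum T_i$ for the bino, and
which by Eq.~\ref{master} can only lower $K$ further. The tree level effects
of neutralino mixing and of the $Z$ mass~\cite{AKKMM} have to be included
separately. For the gluino the correction is large enough that two loop terms
may be needed. None of these approximations affects Eqs.~\ref{main}
and~\ref{bound}.

\section*{Conclusions}

The relation between the NLSP lifetime and the SUSY breaking scale follows from
the SUSY algebra, and does not need a scan over models. The goldstino couples to
a null plane supercharge whose algebra is unaffected by soft breaking. Its
emission spectrum is therefore governed by a probability distribution, and the
width cannot exceed $m^5/16\pi F^2$ at any order in the visible sector
couplings. A measured mass and lifetime thus give a model independent upper
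limit on $\sqrt F$. The same sum rule reduces the one loop corrections to tree
level integrals, which I have evaluated for sfermions and gauginos. These
corrections always lengthen the lifetime. They shift $\sqrt F$ by less than one
percent for a right handed slepton or a bino, and by roughly $3$--$13\%$ for a
squark or a gluino, for the spectra of Table~\ref{T2}.

\begin{thebibliography}{99}
\bibitem{godbole} R.~M.~Godbole, hep-ph/0102191.
\bibitem{AB} S.~Ambrosanio and G.~A.~Blair, hep-ph/9905403.
\bibitem{fayet} P.~Fayet, Phys.\ Lett.\ B {\bf 70} (1977) 461;
T.~E.~Clark and S.~T.~Love, hep-ph/9608243;
J.~A.~Bagger and A.~F.~Falk, arXiv:0708.3364.
\bibitem{LW} T.~Lee and G.-H.~Wu, hep-ph/9805512.
\bibitem{AKKMM} S.~Ambrosanio, G.~L.~Kane, G.~D.~Kribs, S.~P.~Martin and
S.~Mrenna, hep-ph/9605398.
\bibitem{BHRY} W.~Buchm\"uller, K.~Hamaguchi, M.~Ratz and T.~Yanagida,
hep-ph/0402179 and hep-ph/0403203.
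\bibitem{BCHRS} A.~Brandenburg, L.~Covi, K.~Hamaguchi, L.~Roszkowski and
F.~D.~Steffen, hep-ph/0501287.
\bibitem{GGS} P.~Gambino, G.~F.~Giudice and P.~Slavich, hep-ph/0506214.
\bibitem{bellazzini} B.~Bellazzini, arXiv:1605.06111.
\bibitem{AW} S.~L.~Adler, Phys.\ Rev.\ Lett.\ {\bf 14} (1965) 1051;
W.~I.~Weisberger, Phys.\ Rev.\ Lett.\ {\bf 14} (1965) 1047.
\bibitem{null} S.~Weinberg, Phys.\ Rev.\ {\bf 177} (1969) 2604;
S.~R.~Beane, arXiv:1302.1600; S.~R.~Beane and T.~J.~Hobbs, arXiv:1512.00098.
\bibitem{LC} L.~Brink, O.~Lindgren and B.~E.~W.~Nilsson, Nucl.\ Phys.\ B
{\bf 212} (1983) 401; S.~Mandelstam, Nucl.\ Phys.\ B {\bf 213} (1983) 149.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22} (1980)
2157; S.~J.~Brodsky, H.-C.~Pauli and S.~S.~Pinsky, hep-ph/9705477.
\bibitem{PSSZ} T.~Plehn, H.~Spiesberger, M.~Spira and P.~M.~Zerwas,
hep-ph/9703433.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9308222.
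\bibitem{PBMZ} D.~M.~Pierce, J.~A.~Bagger, K.~T.~Matchev and R.-J.~Zhang,
hep-ph/9606211.
\bibitem{superoblique} H.-C.~Cheng, J.~L.~Feng and N.~Polonsky,
hep-ph/9706438; M.~M.~Nojiri, D.~M.~Pierce and Y.~Yamada, hep-ph/9707244.
\end{thebibliography}
\end{document}
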